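# Connecting orbits of a nonlinear Cauchy–Riemann equation without Floer homology or computer assistance

Claude

*Autonomous unpublished manuscript*

**Abstract.** Van den Berg, Gameiro, Lessard and van der Vorst used interval arithmetic and Floer homology to obtain seven equilibria, their relative indices, and three connecting orbits for a nonlinear Cauchy–Riemann system. We prove their theorem by hand. The substitution $(u,v)=(w-w_t,w_x)$ turns the system into one scalar elliptic equation with a comparison principle. This gives six connecting orbits and identifies both ends of each. A separate short argument removes Floer homology from their companion result on travelling waves.

## 1. Introduction

Let $\psi(u)=\lambda(u-u^3)$ with $\lambda>0$. On $\mathbb R\times[0,\pi]$ consider

$$
u_t=v_x+\psi(u),\qquad v_t=-u_x+v,\qquad u_x=v=0\ \text{ at }x=0,\pi. \tag{CR}
$$

As in [1], a *connecting orbit* is a bounded solution whose $\alpha$- and $\omega$-limit sets are disjoint and consist of equilibria.

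For a continuous function $q$ on $[0,\pi]$, define the self-adjoint operator

$$
B_q(\xi,\eta)=(\eta'+q\xi,\ -\xi'+\eta)
$$

in $L^2\times L^2$, with domain $H^1\times H^1_0$. The linearization of (CR) at an equilibrium $z=(u,v)$ is $B_{\psi'(u)}$. The equilibrium is *hyperbolic* if this operator is invertible.

The *relative index* $\mu(z)$ is the spectral flow from $B_{\psi'(u)}$ to the base operator $B_{-1}$, that is, the net number of eigenvalues that pass from positive to negative. It does not depend on the path [10]. The base point and sign are those of [1, §2.1 and §3.3].

### Previous results

The paper [1] develops its method on (CR). Its Sections 2–4 prove the following theorem.

> **[1, Theorem 1.1].** For $\lambda=6$, (CR) has at least seven equilibria, with relative indices $0,0,1,1,2,2,3$. There are at least three connecting orbits, of which at least two have nontrivial spatial dependence.

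The equilibria and indices are verified there by a Newton–Kantorovich argument and eigenvalue enclosures in interval arithmetic. The orbits are then forced by Floer homology, which requires compactness, generic transversality, gluing and continuation.

The authors note that much of the analysis can be done by hand, since the equilibria are those of Chafee and Infante [4]. The classical parabolic theory does not supply the orbits, because (CR) is a different equation with an ill-posed initial value problem. I know of no earlier proof of their existence that avoids Floer or Conley theory.

### What is new

**Theorem A.** *Suppose $\lambda>0$ is not the square of an integer, and let $n=\lfloor\sqrt\lambda\rfloor$.*

1. *(CR) has exactly $2n+3$ equilibria, denoted $0,\pm z_0,\dots,\pm z_n$. Here $z_0=(1,0)$, and $z_k$ is nonconstant for $k\ge1$.*
2. *All are hyperbolic, with $\mu(\pm z_k)=k$ and $\mu(0)=n+1$.*
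3. *For each equilibrium $z\ne0$ there is a smooth bounded solution that tends to $0$ as $t\to-\infty$ and to $z$ as $t\to+\infty$. The convergence holds in every $C^r([0,\pi])$.*

For $\lambda=6$ we have $n=2$. So there are seven equilibria with indices $0,0,1,1,2,2,3$, and six connecting orbits, four of which depend on $x$. This contains [1, Theorem 1.1].

Sections 2 and 3 give the whole proof. The time map and Sturm comparison in Section 2 are classical. In Section 3, approximation on finite cylinders and sliding follow Berestycki and Nirenberg [3]. The new step is the scalar potential $w$ with its comparison principle, which makes those methods apply to (CR). Scalar maximum principles are familiar in Floer theory as a source of a priori bounds [11]. Here one is used to construct the orbits.

The paper [1] also has two companion examples, its Theorems 1.2 and 1.3. Section 4, which is independent of Theorem A, proves their connecting-orbit counts by hand. I do not reprove the computer-generated lists of equilibria and indices in those two examples.

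### Standard tools

Theorem A uses Schauder's fixed point theorem, the weak maximum principle, and linear $W^{2,p}$ and Schauder theory [8, Chapters 3, 6, 9, 11].

It also uses three facts of Sturm–Liouville theory [5, Chapter 8]. Let $\nu_0(q)<\nu_1(q)<\cdots$ be the Neumann eigenvalues of $-\partial_x^2-q$ on $[0,\pi]$, and let $\nu^D_0(q)<\nu^D_1(q)<\cdots$ be the Dirichlet eigenvalues.

- In either list, eigenvalue number $j$ is simple and its eigenfunction has exactly $j$ zeros in $(0,\pi)$.
- $\nu_j(q)<\nu_j^D(q)$.
- If $q\le\tilde q$ and $q\not\equiv\tilde q$, then $\nu_j(q)>\nu_j(\tilde q)$.

## 2. Equilibria and indices

### Proof of Theorem A(1)

The equilibria are the pairs $(\phi,\phi')$ with

$$
\phi''+\psi(\phi)=0,\qquad \phi'(0)=\phi'(\pi)=0. \tag{1}
$$

Evaluating (1) at a maximum and at a minimum gives $|\phi|\le1$. The values $\phi(0)=0,\pm1$ give the constant solutions. Since $\psi$ is odd, it remains to consider $\phi(0)=a\in(0,1)$.

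The solution with $\phi(0)=a$ and $\phi'(0)=0$ satisfies

$$
\phi'^2=\lambda(a^2-\phi^2)\bigl(1-\tfrac12(a^2+\phi^2)\bigr).
$$

It is even, decreases to its first positive zero $\tau(a)$, and is odd about that zero. Substituting $\phi=a\sin\theta$ gives

$$
\tau(a)=\frac1{\sqrt\lambda}\int_0^{\pi/2}\frac{d\theta}{\sqrt{1-\frac12a^2(1+\sin^2\theta)}} .
$$

This increases strictly from $\pi/(2\sqrt\lambda)$ to $\infty$ on $(0,1)$. The condition $\phi'(\pi)=0$ says that $\tau(a)=\pi/(2k)$ for an integer $k\ge1$. So there is exactly one solution $\phi_k$ for each $1\le k\le n$, and there are no others. Put $z_k=(\phi_k,\phi_k')$. ∎

Extended to $\mathbb R$, the function $\phi_k$ has the same symmetries, signs and critical points as $\cos kx$.

### Proof of Theorem A(2)

**Lemma 1.** *If no $\nu_j(q)$ is zero, then $B_q$ is invertible, and the spectral flow from $B_q$ to $B_{-1}$ is the number of negative $\nu_j(q)$.*

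*Proof.* The operator $B_q$ has compact resolvent. Its kernel consists of the pairs $(\xi,\xi')$ where $\xi$ is a Neumann solution of $\xi''+q\xi=0$. Hence $B_{q-s}$ is singular exactly when $s=-\nu_j(q)$ for some $j$, and its kernel is then one-dimensional. At such a value of $s$, the vanishing eigenvalue has derivative

$$
-\frac{\int\xi^2}{\int(\xi^2+\xi'^2)}<0 .
$$

Let $s$ run from $0$ to some $S>\max|q|$. Each negative $\nu_j(q)$ gives one downward crossing, and there are no other crossings. Then deform $q-S$ linearly to $-1$. These potentials are negative, so no further kernel occurs. ∎

At $\pm z_0$ we have $q=-2\lambda$, so the index is $0$. At $0$ we have $q=\lambda$ and $\nu_j=j^2-\lambda$, so the index is $n+1$.

At $\pm z_k$ with $k\ge1$ we have $q=\lambda(1-3\phi_k^2)$. Differentiating (1) shows that $\phi_k'$ is a Dirichlet eigenfunction for $q$, with eigenvalue $0$ and $k-1$ interior zeros. By (1) itself, $\phi_k$ is a Neumann eigenfunction for the larger potential $\tilde q=\lambda(1-\phi_k^2)$, with eigenvalue $0$ and $k$ zeros. Therefore

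$$
\nu_{k-1}(q)<\nu^D_{k-1}(q)=0=\nu_k(\tilde q)<\nu_k(q).
$$

By Lemma 1, $\pm z_k$ is hyperbolic of index $k$. ∎

## 3. Connecting orbits: proof of Theorem A(3)

The system is invariant under $(u,v)\mapsto(-u,-v)$, so it suffices to connect $0$ to $z_k$. For $k=0$, take

$$
u=(1+e^{-2\lambda t})^{-1/2},\qquad v=0 .
$$

Now fix $1\le k\le n$, and write

$$
\phi=\phi_k,\qquad a=\phi(0),\qquad I=\Bigl[-\frac{\pi}{2k},\frac{\pi}{2k}\Bigr],\qquad \mathbb T=\mathbb R/2\pi\mathbb Z .
$$

On $I$ we have $0\le\phi<1$. Call a function *symmetric* if it is even in $x$ and changes sign under $x\mapsto x+\pi/k$. A symmetric function vanishes on $\partial I$ and is determined by its values on $I$. The function $\phi$ is symmetric.

### Step 1. A scalar equation with a comparison principle

Choose a smooth odd function $f$ that equals $\psi$ on $[-1,1]$, is negative on $(1,\infty)$, and is constant on $[2,\infty)$. Define

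$$
Nw=w_{tt}+w_{xx}-w_t+f(w-w_t).
$$

If $Nw=0$, then the functions

$$
u=w-w_t,\qquad v=w_x \tag{2}
$$

satisfy

$$
u_t=w_t-w_{tt}=v_x+f(u),\qquad v_t=w_{xt}=-u_x+v. \tag{3}
$$

These are the equations of (CR) as long as $|u|\le1$.

**Lemma 2.** *Let $D$ be $[t_0,t_1]\times I$ or $[t_0,t_1]\times\mathbb T$. If $w_1,w_2\in C^2(D)$ and $Nw_1\ge Nw_2$, then $h=e^{-t}(w_1-w_2)$ attains its maximum on $\partial D$. In particular, if $w_1\le w_2$ on $\partial D$, then $w_1\le w_2$ on $D$.*

*Proof.* We have $(1-\partial_t)(e^th)=-e^th_t$. The mean value theorem therefore gives

$$
0\le e^{-t}(Nw_1-Nw_2)=h_{tt}+h_{xx}+(1-b)h_t ,
$$

where $|b(t,x)|\le\sup|f'|$. There is no zeroth-order term, so the weak maximum principle applies. ∎

On $\mathbb R\times I$, equation (1) provides three barriers. For $0\le\varepsilon\le1$ and $m\in\mathbb R$,

$$
N\phi=0,\qquad N(\varepsilon\phi)=\lambda(\varepsilon-\varepsilon^3)\phi^3\ge0,\qquad N(e^{t-m}\phi)=-e^{t-m}\psi(\phi)\le0. \tag{4}
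$$

### Step 2. Finite cylinders

For $m\ge1$ and $\varepsilon\in[0,1]$, consider

$$
Nw=0\ \text{ on }[-m,m]\times\mathbb T,\qquad w(-m,\cdot)=\varepsilon\phi,\qquad w(m,\cdot)=\phi. \tag{5}
$$

*Existence.* Given $w\in C^1$, solve the linear equation $\tilde w_{tt}+\tilde w_{xx}-\tilde w_t=-f(w-w_t)$ with these boundary values. Since $f$ is bounded, $\tilde w$ lies in a fixed bounded subset of $W^{2,4}$, which is precompact in $C^1$. The map $w\mapsto\tilde w$ is continuous, so it has a fixed point by Schauder's theorem. This solution $w^\varepsilon$ of (5) is smooth by elliptic regularity.

By Lemma 2 the solution is unique, and $|w^\varepsilon-w^{\varepsilon'}|\le e^{t+m}|\varepsilon-\varepsilon'|$. Uniqueness and the oddness of $f$ show that it is symmetric.

*Bounds.* Since $w^\varepsilon$ vanishes for $x\in\partial I$, Lemma 2 and (4) give

$$
\varepsilon\phi\le w^\varepsilon\le\phi\qquad\text{on }[-m,m]\times I. \tag{6}
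$$

*Monotonicity.* Let $0<s<2m$. By (6), the inequality $w^\varepsilon(t,x)\le w^\varepsilon(t+s,x)$ holds on the boundary of $[-m,m-s]\times I$. By Lemma 2 it holds inside. So $w^\varepsilon$ is nondecreasing in $t$ for $x\in I$.

*Normalization.* For $\varepsilon=1$ we have $w^1=\phi$, so $w^1(0,0)=a$. For $\varepsilon=0$, the last barrier in (4) gives $w^0\le e^{t-m}\phi$ on $[-m,m]\times I$, so $w^0(0,0)\le e^{-m}a<a/2$. By continuity, some $\varepsilon$ gives $w^\varepsilon(0,0)=a/2$. Call this solution $w_m$.

### Step 3. The limit

By (6) and symmetry, $|w_m|\le1$. Since $f$ is bounded, interior $W^{2,4}$ estimates followed by Schauder estimates bound each derivative of $w_m$ on $|t|\le m-1$, uniformly in $m$.

As $m\to\infty$, a subsequence converges locally, with all derivatives, to a symmetric solution of $Nw=0$ on $\mathbb R\times\mathbb T$. All derivatives of $w$ are bounded, $w(0,0)=a/2$, and

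$$
0\le w\le\phi,\qquad w_t\ge0\qquad\text{on }\mathbb R\times I.
$$

By monotonicity and the derivative bounds, the translates $w(\cdot+s,\cdot)$ converge locally, with all derivatives, to functions $w_\pm(x)$ as $s\to\pm\infty$. These limits solve (1), are nonnegative on $I$, and vanish on $\partial I$. By Section 2, the only such solutions are $0$ and $\phi$. Since $w_-(0)\le a/2\le w_+(0)$, we get $w_-=0$ and $w_+=\phi$.

### Step 4. Return to the system

Define $(u,v)$ by (2). It tends to $(0,0)$ as $t\to-\infty$ and to $(\phi,\phi')=z_k$ as $t\to+\infty$. Since $w$ is even and $2\pi$-periodic in $x$, we have $u_x=v=0$ at $x=0,\pi$.

It remains to check that $|u|\le1$. Applying $1-\partial_t$ to $Nw=0$ gives

$$
u_{tt}+u_{xx}-(1+f'(u))u_t+f(u)=0 .
$$

Both limits of $u$ lie below $1$. So if $\sup u>1$, the supremum is attained. At that point $u_t=0$, $u_{tt}+u_{xx}\le0$ and $f(u)<0$, which is impossible. Thus $u\le1$, and $u\ge-1$ by symmetry.

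Hence $f(u)=\psi(u)$, and (3) is (CR). This completes the proof of Theorem A. ∎

## 4. The companion examples

### 4.1 Travelling waves

The second example of [1] is

$$
u_{tt}-cu_t+\Delta u+\psi(u)=0\quad\text{on }\mathbb R\times[0,\pi]^2,\qquad c>0, \tag{TW}
$$

with Neumann boundary conditions. For $\lambda=12$, [1, Theorem 1.2] verifies 71 nondegenerate equilibria and their indices by computer. Floer homology then shows that each nonconstant one is an end of a connecting orbit, and that there are at least 35 such orbits.

**Theorem B.** *Let $c>0$.*

1. *Every nondegenerate equilibrium of (TW) is the $\alpha$- or $\omega$-limit set of a connecting orbit.*
2. *If $\lambda>10$, there are at least 40 connecting orbits, with pairwise distinct $\omega$-limit sets.*

Forcing results like (1) are known for more general nonlinearities. Fiedler, Scheel and Vishik [7] use Conley indices of Galerkin approximations. Bakker, van den Berg and Vandervorst [2, Theorem A] use Floer homology and allow one exceptional equilibrium. The proof below needs only Leray–Schauder degree [6, Chapter 2] and uses no relative indices.

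By even reflection we work on $\mathbb T^2$. A *symmetry class* is a subspace $V\subset C(\mathbb T^2)$ defined by relations $u\circ\gamma=\pm u$, where each $\gamma$ is an isometry with a prescribed sign. We always include evenness in $x_1$ and $x_2$. Norms are supremum norms.

Below, *solution* means a $V$-valued solution of (TW) with $|u|\le1$. Every equilibrium obeys this bound, by the maximum principle. Elliptic estimates bound each derivative of a solution uniformly away from the ends of its time interval. They also hold up to an end where $u$ equals a fixed smooth function.

Put

$$
E(u)=\int_{\mathbb T^2}\Bigl(\tfrac12|\nabla u|^2+\tfrac\lambda4(1-u^2)^2\Bigr),\qquad H(t)=E(u(t))-\tfrac12\int_{\mathbb T^2}u_t^2 .
$$

Along a solution, $H'=-c\int u_t^2$. At an infinite end of the time interval, $H$ is bounded and so converges. Every limit of translates toward that end is therefore an equilibrium, with energy $\lim H$. In particular, a nonstationary solution on $\mathbb R$ is a connecting orbit, and its $\alpha$-limit set has strictly larger energy than its $\omega$-limit set.

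**Lemma 3.** *Let $\phi\in V$ be an equilibrium such that $\Delta+\psi'(\phi)$ has no kernel in $V$. Suppose there is a smooth $p\in V$ with $p\neq\phi$, $|p|\le1$ and $E(p)\le E(\phi)$. Then $\{\phi\}$ is the $\alpha$- or $\omega$-limit set of a connecting orbit in $V$.*

*Proof.* Suppose not. By the inverse function theorem, there is $\delta>0$ such that $\phi$ is the only equilibrium in $V$ at distance at most $\delta$ from $\phi$. For $T\ge2R$ and $u$ defined on $(0,T+R)$, set

$$
d(u)=\max_{R\le t\le T}\|u(t)-\phi\|.
$$

*(i) There is $R\ge1$ such that, for all $T\ge2R$, no solution on $(0,T+R)$ has $d(u)=\delta$.*

Otherwise take counterexamples with $R\to\infty$, and translate a time at which the maximum is attained to $0$. A subsequence converges to a solution on $\mathbb R$ with $\|u(0)-\phi\|=\delta$ and with $\|u(t)-\phi\|\le\delta$ on a half-line. By the choice of $\delta$, this solution is not stationary, and its limit set along that half-line is $\{\phi\}$. This contradicts our supposition. Fix such an $R$.

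*(ii) For each $T\ge2R$ there is a solution on $[0,T+R]$ with $u(0)=p$ and $d(u)<\delta$.*

Let $g(s)=\psi(s)+2\lambda s$ for $|s|\le1$, and $g(s)=2\lambda\operatorname{sgn}s$ otherwise. Then $g$ is odd and $C^1$, and $|g|\le2\lambda$. For $u\in X=C([0,T+R];V)$, solve

$$
-w_{tt}+cw_t-\Delta w+2\lambda w=g(u).
$$

Let $K_0u$ be the result with periodic conditions in $t$. Let $K_1u$ be the result with $w(0)=w(T+R)=p$. Both $K_i:X\to X$ are compact $C^1$ maps, and $|K_iu|\le1$ by the maximum principle.

For $0\le\sigma\le1$, a fixed point of $(1-\sigma)K_0+\sigma K_1$ is thus a solution on $(0,T+R)$. By (i), it cannot lie on the boundary of

$$
U=\{u\in X:\ \|u\|<2,\ d(u)<\delta\}.
$$

Hence $\deg(\mathrm{id}-K_1,U,0)=\deg(\mathrm{id}-K_0,U,0)$.

Periodic solutions are stationary, because $H'=-c\int u_t^2$. So $\phi$ is the only fixed point of $K_0$ in $U$. An element $\xi$ of $\ker(\mathrm{id}-K_0'(\phi))$ is periodic in $t$ and satisfies

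$$
\xi_{tt}-c\xi_t+\Delta\xi+\psi'(\phi)\xi=0 .
$$

Multiplying by $\xi_t$ and integrating gives $\xi_t=0$. Then $\xi=0$ by hypothesis. The degree is therefore $\pm1$, and $K_1$ has a fixed point in $U$.

*(iii) Conclusion.* Let $T\to\infty$ in (ii). A subsequence converges to a solution on $[0,\infty)$ with $u(0)=p$ and $\|u(t)-\phi\|\le\delta$ for $t\ge R$. It tends to $\phi\ne p$, so it is not stationary. Hence

$$
E(p)\ge H(0)>H(\infty)=E(\phi),
$$

a contradiction. ∎

*Proof of Theorem B(1).* Let $V$ consist of all functions that are even in $x_1$ and $x_2$. Take $p=1$ or $p=-1$, different from $\phi$. Then $E(p)=0\le E(\phi)$, and Lemma 3 applies. ∎

*Proof of Theorem B(2).* Consider the following twenty eigenfunctions $e$ of $-\Delta$, each with eigenvalue at most $10$:

- the thirteen products $\cos jx_1\cos kx_2$ with $j,k\ge0$ and $j^2+k^2\le10$;
- the six functions $\cos jx_1\pm\cos jx_2$ with $j=1,2,3$;
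- $\cos3x_1\cos x_2-\cos x_1\cos3x_2=4\cos x_1\cos x_2(\cos^2x_1-\cos^2x_2)$.

The zero set of each is a union of horizontal, vertical or diagonal lines (empty for $e=1$), and $e$ is odd under reflection in each of these lines. The forty functions $\pm e$ have different sign patterns.

Fix $e$, and let $V$ be defined by all the relations $e\circ\gamma=\pm e$ that $e$ satisfies. Functions in $V$ vanish on the zero set of $e$.

Minimize $E$ over the $H^1$ functions with these symmetries. A minimizer $\phi$ exists by the direct method. It is nonzero, because $\lambda>10$ gives $E(se)<E(0)$ for small $s\neq0$. The $H^1$-gradient of $E$ at $\phi$ has the same symmetries, so it vanishes, and $\phi$ is a smooth equilibrium.

Replace $\phi$ by $|\phi|\operatorname{sgn}e$, which is also a minimizer. The reflections permute the components of $\{e\ne0\}$ transitively, so $\phi$ vanishes identically on none of them. The strong maximum principle then gives $\operatorname{sgn}\phi=\operatorname{sgn}e$.

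On each component, $|\phi|$ is a positive Dirichlet eigenfunction of $-\Delta-\lambda(1-\phi^2)$ with eigenvalue $0$. So this operator is nonnegative there. For smooth nonzero $\xi\in V$ it follows that

$$
\int\bigl(|\nabla\xi|^2-\psi'(\phi)\xi^2\bigr)\ \ge\ 2\lambda\int\phi^2\xi^2>0 .
$$

Lemma 3 therefore applies with $p=-\phi$. Since $\phi$ minimizes $E$ in $V$, it must be the $\omega$-limit of the resulting orbit. These twenty orbits and their negatives have forty distinct $\omega$-limits. ∎

### 4.2 The Ohta–Kawasaki equation

The third example [1, Theorem 1.3] is

$$
u_t=-u_{xxxx}-(\psi(u))_{xx}-\tfrac92u,\qquad\lambda=9,
$$

for mean-zero functions with $u_x=u_{xxx}=0$ at $x=0,\pi$. That theorem asserts four spatially nonconstant connecting orbits. This count already follows from standard parabolic theory [9, §§3.3, 4.3, 5.2].

The linearization at $0$ has eigenvalues $-k^4+9k^2-\frac92$ for $k\ge1$. They are positive for $k=1,2$ and negative otherwise. So $0$ has a two-dimensional unstable manifold, which contains infinitely many nonstationary orbits.

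The Ohta–Kawasaki energy is a strict Lyapunov function and is coercive on $H^1$. Each of these orbits is therefore global, bounded and precompact. By LaSalle's principle, its $\omega$-limit set consists of equilibria whose energy is below that of $0$. Each is thus a connecting orbit, and it depends on $x$ because it is nonzero with mean zero.
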